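\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\PE}{{\rm PE}}
\newcommand{\PL}{{\rm PL}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\cI}{{\cal I}}
\newcommand{\cZ}{{\cal Z}}

\begin{document}

\begin{center}
{\bf\LARGE Protected spectrum of AdS$_4$ vacua:\\[2mm] An all-order count}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}
\begin{center}{\bf ABSTRACT}\end{center}

\noindent We compute the superconformal index of the 3d ${\cal N}=4$ quiver theories dual to Type IIB AdS$_4$ vacua with localized 5-branes, summing all monopole sectors. For any good linear quiver with smallest gauge rank $n$, the index is the plethystic exponential of an explicit single-particle function for all $\Delta+J_3<n+1$, and this range is optimal. Earlier evaluations for this family stop at the order of the ${\cal N}=2$ moduli, $\Delta+J_3=2$. The formula gives the multiplicities of the open F- and D-strings. Its closed-string part matches the short Kaluza-Klein gravitons and leaves no room for gravitino multiplets. We also obtain the dimension of the conformal manifold. For circular quivers we derive the analogous formula, except in the neutral sectors with D-string winding two or more, where we assume mirror symmetry.

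\section{Introduction}

The spectrum of small excitations is among the first things one wants to know about a string vacuum. When the vacuum is warped and contains localized branes, even the supersymmetric part of this spectrum is hard to compute. Holography turns the question into a counting problem in a gauge theory.

We solve this problem for the ${\cal N}=4$ AdS$_4$ vacua of \cite{ABEG1,ABEG2}, which are dual to linear and circular quivers \cite{HW,GW}. Bachas, Bianchi and Hanany \cite{BBH} listed the short multiplets that single strings may occupy in these vacua, and found those that contain ${\cal N}=2$ moduli. On both sides of the duality they obtained a selection rule for the R-symmetry spin of a string between two D5-branes with linking numbers $\ell_A$ and $\ell_B$,
\begin{equation}\label{rule}
R\in\tfrac12|\ell_A-\ell_B|+\mathbb N\,,\qquad \mathbb N=\{1,2,\dots\}\,.
\end{equation}
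Bachas, Lavdas and Le Floch \cite{BLL} then expanded the index of all good linear quivers up to $\Delta+J_3=2$, and showed that the mixed moduli are two-string states. Lavdas and Le Floch \cite{LL} treated general quivers at the same order, and found single-trace mixed moduli when the quiver has loops.

Beyond this order, general formulae exist for the Higgs- and Coulomb-branch limits of the index \cite{CHMZ}, but these limits see neither gravitons nor gravitini. Akhond and Santilli \cite{AS} recently computed the large-rank index of 4d quivers, and the perturbative part of the 5d one. They leave open the 3d case, where one must sum over monopoles.

Here we perform this sum. Our main result is eq.~\eqref{main}. It gives the fully refined index of every good linear quiver for $\Delta+J_3<n+1$, where $n$ is the smallest gauge rank. The derivation uses neither holography nor mirror symmetry. It has three ingredients:

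\smallskip
{\small (a)} A Gaussian integral over the eigenvalues with zero flux, which splits the index into three factors. This idea is due to Kim \cite{Kim}, for the ABJM theory. We find that it also removes the flavors from the monopole sectors, and we bound its error.
{\small (b)} The duality of ${\cal N}=4$ SQCD, which rests on a known vortex identity \cite{KKKL,HYY,Yoshida}.
{\small (c)} A reflection argument, modelled on Kac's work on quiver representations \cite{Kac}, which then fixes the monopole sum. In \cite{Kim,IY1} sums of this type were compared with gravity one sector at a time.
\smallskip

For circular quivers the same steps give eq.~\eqref{circ}, apart from one family of coefficients. We determine this family only under the assumption of mirror symmetry.

The paper is arranged as follows. Section \ref{grav} describes the vacua and counts their short spin-2 modes. Section \ref{mult} recalls how short multiplets enter the index. Section \ref{quiv} contains the gauge-theory calculation, and section \ref{spec} extracts from it the string spectrum and the moduli. The SQCD identity is derived in appendix \ref{appA}, and the multiply wound D-strings are treated in appendix \ref{appB}.

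\section{The AdS$_4$ vacua}\label{grav}

We need two things from the gravity side: the discrete data of a vacuum, and the number of short gravitons. The second will be used only to interpret our result.

\subsection{Geometry and branes}

The Einstein-frame metric is a fibration over a strip or an annulus $\Sigma$ \cite{DEG,ABEG1,ABEG2},
\begin{equation}
ds^2=\rho_4^2\,ds^2_{\rm AdS}+\rho_1^2\,ds^2_{(1)}+\rho_2^2\,ds^2_{(2)}+4\rho^2\,dz\,d\bar z\,.
\end{equation}
The two 2-spheres realize the R-symmetry $SU(2)_H\times SU(2)_C$, whose spins we call $(R;R')$. The scale factors are fixed by two positive harmonic functions $h_1,h_2$. Let $\nabla$ be the flat gradient on $\Sigma$, and set $H=h_1h_2$ and $\omega=-\nabla h_1\cdot\nabla h_2>0$. The expressions in appendix A of \cite{BBH} give
\begin{equation}\label{scale}
\rho_4^4\rho_1^2\rho_2^2=16H^2,\qquad \frac{\rho_4^2}{4\rho^2}=\frac H\omega\,,\qquad \frac{\rho_4^2}{\rho_i^2}=1+\frac H\omega\,|\nabla\log h_i|^2 .
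\end{equation}
The sources are $k$ D5-branes with linking numbers $\ell_A$, and $\hat k$ NS5-branes with linking numbers $\hat\ell_i$. We label the branes one by one. Branes of the same type and linking number form a stack.

\subsection{Short gravitons}\label{gravitons}

Spin-2 modes obey the massless scalar equation in ten dimensions \cite{BE}. By \eqref{scale}, a mode with dimension $\Delta$ and integer spins $(R;R')$ satisfies
\begin{multline}
H^{-2}\nabla\!\cdot\!(H^2\nabla\psi)-\Big[R(R+1)|\nabla\log h_1|^2+R'(R'+1)|\nabla\log h_2|^2\Big]\psi\\
+\frac\omega H\Big[\Delta(\Delta-3)-R(R+1)-R'(R'+1)\Big]\psi=0\,.
\end{multline}
Take $\psi_0=h_1^Rh_2^{R'}$. Since the $h_i$ are harmonic, the first line equals $-2(RR'+R+R')\,\omega\psi_0/H$. Hence $\psi_0$ is a solution, with $\Delta_0=R+R'+3$. It is regular where a sphere shrinks. At the 5-branes it grows at most like a power of a logarithm, so it is normalizable.

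For any other regular mode write $\psi=\psi_0\chi$ and integrate by parts:
\begin{equation}
\int_\Sigma H^2\psi_0^2\,|\nabla\chi|^2=\big[\Delta(\Delta-3)-\Delta_0(\Delta_0-3)\big]\int_\Sigma\omega H\psi_0^2\,|\chi|^2 .
\end{equation}
So $\Delta=\Delta_0$ forces $\chi$ to be constant. There is exactly one spin-2 mode with $\Delta=R+R'+3$ for each pair of integers $R,R'\ge0$. Universal modes of this kind are familiar in warped backgrounds, see e.g.\ \cite{Speziali,Lima}, and we claim no novelty for them.

\section{Superconformal multiplets in the index}\label{mult}

The index is ${\cal I}={\rm Tr}\,(-1)^Fq^{(\Delta+J_3)/2}\,t^{R_3-R'_3}$, refined by flavor fugacities. We use the variables
\begin{equation}
a=q^{1/4}t^{1/2},\qquad b=q^{1/4}t^{-1/2},\qquad p=ab=q^{1/2}.
\end{equation}
The \emph{degree} of a term is its total degree in $a$ and $b$, which equals $2(\Delta+J_3)$. Marginal operators have degree 4. We write $O(d)$ for terms of degree $d$ or more.

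The plethystic exponential is $\PE[f]=\exp\sum_{j\ge1}f_{(j)}/j$, where $f_{(j)}$ is $f$ with all fugacities raised to the power $j$. Its inverse is denoted $\PL$. Both preserve equalities that hold up to $O(d)$.

We use the names of \cite{CDI} for the multiplets, with spins normalized as in \cite{BBH}. Let $B(R,R')$ be the index of $B_1[0]^{(R;R')}$ and $A(R,R')$ that of $A_2[0]^{(R;R')}$. From \cite{BLL}, for $R,R'>0$,
\begin{equation}
\begin{gathered}
B(R,0)=a^{2R}\frac{1-b^2}{1-q}\,,\qquad B(0,R')=b^{2R'}\frac{1-a^2}{1-q}\,,\\
B(R,R')=a^{2R}b^{2R'}\frac{(1-a^2)(1-b^2)}{1-q}\,,
\end{gathered}
\end{equation}
while $A(R,R')=-B(R+1,R'+1)$ for $R,R'\ge0$. The first two are vector multiplets and the third is a gravitino multiplet. The multiplet $A_2[0]^{(R;R')}$ contains the spin-2 mode of section \ref{gravitons}. The $B$'s have distinct leading monomials, so an expansion in them is unique.

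Three sums over integer spins will recur:
\begin{equation}\label{towers}
\begin{gathered}
\tau_H:=\sum_{R\ge1}B(R,0)=\frac{a^2}{1-a^2}-\frac q{1-q}\,,\qquad
\tau_C:=\sum_{R'\ge1}B(0,R')=\frac{b^2}{1-b^2}-\frac q{1-q}\,,\\
\sum_{R,R'\ge0}A(R,R')=-\frac q{1-q}\,.
\end{gathered}
\end{equation}

\section{The index of ${\cal N}=4$ quivers}\label{quiv}

We first reduce the localization formula to a monopole sum that depends only on the graph of the quiver. We then evaluate this sum.

\subsection{Generalities}

The gauge group is $\prod_iU(n_i)$, with $\hat k-1$ nodes on a line or $\hat k$ nodes on a circle. We set $n=\min_in_i$. The D5-brane $A$ gives a fundamental hypermultiplet at node $\ell_A$, with fugacity $\mu_A$. Node $i$ has $N_i$ such flavors, with character $w_i=\sum_{\ell_A=i}\mu_A^{-1}$.

Let $T$ be the shift matrix, $T_{i,i+1}=1$. On a circle it has the further entry $T_{\hat k,1}=u$, the fugacity of F-string winding. A dagger will transpose and invert all gauge and flavor fugacities. Define
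\begin{equation}
C=1+a^2-a\,(T+T^\dagger)\,,\qquad \nu=\frac{1-b^2}{1-q}\,.
\end{equation}
At $a=u=1$ the matrix $C$ becomes the Cartan matrix $C_0$. The excess of node $i$ is $e_i=N_i-(C_0\vec n)_i$, and the quiver is good if all $e_i\ge0$ \cite{GW}. On a circle $\sum_ie_i=k$, and we assume $k\ge1$.

The NS5-branes are ordered so that $\hat\ell_{i+1}-\hat\ell_i=e_i$. The topological fugacities are $\xi_i=\hat\mu_i/\hat\mu_{i+1}$. On a circle the last one is $\xi_{\hat k}=\hat u\,\hat\mu_{\hat k}/\hat\mu_1$, so $\hat u$ counts D-string winding.

A flux sector $\mathbf m$ is specified by the number $n_{i,m}$ of eigenvalues at node $i$ that have flux $m\in\mathbb Z$. Let $U_{i,m}\in U(n_{i,m})$ be the holonomy, and let $V_m$ be the column vector with entries $\tr U_{i,m}$. The localization formula \cite{Kim,IY2,BLL} can be written as
\begin{multline}\label{index}
\cI=\sum_{\mathbf m}\xi^{\mathbf m}\,b^{2\Delta(\mathbf m)}\int dU\ \PE\Big[\sum_mV_m^\dagger V_m-\nu\sum_{m,m'}p^{|m-m'|}\,V_m^\dagger CV_{m'}\\
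+a\nu\sum_mp^{|m|}\big(w^\dagger V_m+V_m^\dagger w\big)\Big].
\end{multline}
Here $dU$ is the Haar measure and $\xi^{\mathbf m}=\prod_{i,m}\xi_i^{m\,n_{i,m}}$. To recover the usual form, note that $a\nu$ is the letter index of a half-hypermultiplet, and $1-\nu(1+a^2)=(b^2-a^2)/(1-q)$ is that of the adjoint chiral field.

The monopole dimension is
\begin{equation}
2\Delta=\sum_{i,\alpha}N_i|m_{i\alpha}|+\sum_{i,\alpha,\alpha'}|m_{i\alpha}-m_{i+1,\alpha'}|-\sum_{i,\alpha,\alpha'}|m_{i\alpha}-m_{i\alpha'}|\,.
\end{equation}
For $\sigma\in\mathbb Z+\frac12$, let $\beta^\sigma_i$ be the number of fluxes at node $i$ that $\sigma$ separates from zero. Since $|m-m'|$ counts the half-integers between $m$ and $m'$,
\begin{equation}\label{layers}
2\Delta=\sum_\sigma\big[\vec N\!\cdot\!\beta^\sigma-\beta^\sigma\!\cdot C_0(\vec n-\beta^\sigma)\big]=\sum_\sigma\big[e\cdot\beta^\sigma+\beta^\sigma\!\cdot C_0\beta^\sigma\big].
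\end{equation}

This gives a useful bound. For a vector of non-negative integers,
\begin{equation}
\beta\cdot C_0\beta=\sum_i(\beta_i-\beta_{i+1})^2\ \ge\ 2(\max\beta-\min\beta)\,.
\end{equation}
On a line we include $\beta_0=\beta_{\hat k}=0$, so that $\min\beta=0$. On a circle $e\cdot\beta\ge k\min\beta$. The number of non-zero fluxes at node $i$ is $s_i=\beta_i^{1/2}+\beta_i^{-1/2}$. Therefore
\begin{equation}\label{bound}
2\Delta(\mathbf m)\ge\gamma\,s_i\quad\text{for every }i\,.
\end{equation}
We take $\gamma=2$ for good linear quivers and for good circular quivers with $k,\hat k\ge2$, and $\gamma=1$ for the other good circular quivers. We will also need $U(N)$ with $2N-1$ flavors. It has $e=-1$, and it obeys \eqref{bound} with $\gamma=1$ because $2\beta^2-\beta\ge\beta$. In all these cases each $\beta^\sigma\neq0$ raises the degree, so finitely many sectors contribute at any given degree.

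\subsection{Screening of the flavors}

The moments of a Haar-distributed matrix $U\in U(M)$ are \cite{DE}
\begin{equation}\label{moments}
\int dU\prod_j(\tr U^j)^{x_j}(\tr U^{-j})^{y_j}=\prod_j\delta_{x_jy_j}\,j^{x_j}x_j!
\end{equation}
unless $\sum jx_j=\sum jy_j\ge M+1$. The right-hand side is the moment of independent complex Gaussians of variance $j$. We replace the traces of each $U_{i,0}$ by such Gaussians.

Let us bound the error. When the integrand of \eqref{index} is expanded, each factor $\tr U_{i,0}^{\pm j}$ comes with degree at least $j$. The only exception is the circle with one node, where the degree is at least $j/2$. For $U_{i,0}$ we have $M=n_i-s_i$, so a term on which \eqref{moments} fails has degree at least $\gamma(n_i-s_i+1)$. Including the prefactor $b^{2\Delta}$ and using \eqref{bound}, the error is $O(\gamma n+\gamma)$.

After the replacement the ranks enter only through $e$ and the constraints $s_i\le n_i$. We may drop these constraints, because the added sectors are also $O(\gamma n+\gamma)$ by \eqref{bound}.

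The terms of the exponent that contain $V_0$ are $V_0^\dagger(1-\nu C)V_0+J^\dagger V_0+V_0^\dagger J$, where
\begin{equation}
J=\nu\,(aw-CS)\,,\qquad S=\sum_{m\ne0}p^{|m|}V_m\,.
\end{equation}
The Gaussian integral gives $\prod_j\det(\nu C)_{(j)}^{-1}$ times the plethystic exponential of
\begin{equation}
J^\dagger(\nu C)^{-1}J=a^2\nu\,w^\dagger C^{-1}w-a\nu\,(w^\dagger S+S^\dagger w)+\nu\,S^\dagger CS\,.
\end{equation}
The middle term cancels the remaining flavor couplings in \eqref{index}. The zero-flux eigenvalues thus screen the flavors completely. The last term replaces $p^{|m-m'|}$ by $p^{|m-m'|}-p^{|m|+|m'|}$, which vanishes when $m$ and $m'$ have opposite signs. Positive and negative fluxes also decouple in \eqref{layers}. We conclude that
\begin{equation}\label{fact}
\cI=\cI_0\;\cZ(b^{e}\xi)\;\cZ(b^{e}\xi^{-1})+O(\gamma n+\gamma)\,,
\end{equation}
where $(b^e\xi^{\pm1})_i=b^{e_i}\xi_i^{\pm1}$. The first factor is
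\begin{equation}\label{I0}
\cI_0=\PE\big[a^2\nu\,w^\dagger C^{-1}w\big]\prod_{j\ge1}\det(\nu C)_{(j)}^{-1}\,.
\end{equation}
The function $\cZ$ is a sum over all finite collections of positive fluxes,
\begin{multline}\label{Z}
\cZ(\xi)=\sum_{\mathbf m>0}\xi^{\mathbf m}\,b^{\sum_\sigma\beta^\sigma\cdot C_0\beta^\sigma}\int dU\ \PE\Big[\sum_{m>0}V_m^\dagger V_m\\
-\nu\sum_{m,m'>0}\big(p^{|m-m'|}-p^{m+m'}\big)V_m^\dagger CV_{m'}\Big],
\end{multline}
in which the empty collection contributes 1.

\subsection{Monopole operators as open D-strings}

The series $\cZ$ knows nothing about the ranks or the flavors. We may therefore study it in any convenient theory on the same graph.\footnote{At $a=0$ it reduces to Hua's generating function for Kac polynomials \cite{Hua}. We do not use this fact.} Write
\begin{equation}
\PL\,\cZ(\xi)=\sum_{\beta>0}f_\beta\,\xi^\beta ,
\end{equation}
where $\beta$ runs over non-zero vectors of non-negative integers. Each $f_\beta$ is a power series in $a$ and $b$. By \eqref{fact}, the $\xi$-dependent part of $\PL\,\cI$ is
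\begin{equation}\label{PL}
\sum_{\beta>0}f_\beta\,b^{e\cdot\beta}\big(\xi^\beta+\xi^{-\beta}\big)+O(\gamma n+\gamma)\,.
\end{equation}

Our tool is the duality of SQCD. Let $\cI_{N,F}$ be the index of $U(N)$ with $F$ flavors, which have arbitrary fugacities and background fluxes $r_1,\dots,r_F$. For $e=F-2N\in\{-1,0\}$ we show in appendix \ref{appA} that
\begin{equation}\label{dual}
\cI_{N,F}(\xi)=\xi^{\,r_1+\dots+r_F}\ \PE\big[\tau_C\,(b^e-b^{-e})(\xi+\xi^{-1})\big]\ \cI_{F-N,F}(\xi^{-1})\,.
\end{equation}

Consider first a single node. Take $F=2N-1$ and no background flux. The two theories in \eqref{dual} have excess $-1$ and $+1$. Applying \eqref{PL} to both and letting $N\to\infty$ gives
\begin{equation}
\sum_{j\ge1}f_j\,(b^{-j}-b^j)(\xi^j+\xi^{-j})=\tau_C\,(b^{-1}-b)(\xi+\xi^{-1})\,.
\end{equation}
Hence $f_1=\tau_C$, and $f_j=0$ for $j\ge2$. In a quiver with several nodes, setting all fugacities but $\xi_i$ to zero reduces \eqref{Z} to this case. With $\alpha_i$ the unit vector at node $i$, we have found
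\begin{equation}\label{simple}
f_{j\alpha_i}=\delta_{j1}\,\tau_C\,.
\end{equation}

Next fix a node $i$ of a quiver with several nodes. We need good quivers with fixed excesses, $e_i=0$, and arbitrarily large $n$. On a line take $n_j=Mj(\hat k-j)$ and $N_j=2M$. On a circle take all ranks equal to $M$, and put two flavors on a node other than $i$.

In \eqref{index}, do the sum and the integral at node $i$ first. They give $\cI_{n_i,2n_i}$, with the neighbouring nodes acting as flavors with background flux. By \eqref{dual}, the full index is unchanged if we invert $\xi_i$ and multiply each neighbouring $\xi_j$ by $\xi_i$, once per link. This substitution is the Weyl reflection
\begin{equation}
\xi^\beta\to\xi^{\,\mathsf s_i\beta},\qquad \mathsf s_i\beta=\beta-(C_0\beta)_i\,\alpha_i\,.
\end{equation}
Letting $M\to\infty$, the sum in \eqref{PL} is exactly invariant under $\mathsf s_i$.

Suppose $\beta>0$ is not a multiple of $\alpha_i$. Then $\mathsf s_i\beta$ has a positive entry, and $e\cdot\mathsf s_i\beta=e\cdot\beta$. But \eqref{PL} contains no monomial with exponents of both signs. It follows that
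\begin{equation}\label{refl}
f_\beta=f_{\mathsf s_i\beta}\ \ \text{if }\ \mathsf s_i\beta>0\,,\qquad f_\beta=0\ \ \text{otherwise}.
\end{equation}
Because $\cZ$ depends only on the graph, this holds for every $i$.

Now take any $\beta>0$ with $\beta\cdot C_0\beta>0$. Some $(C_0\beta)_i$ is positive, so $\mathsf s_i$ lowers the sum of the entries while preserving $\beta\cdot C_0\beta$. Repeating this step, we reach either a multiple of some $\alpha_i$ or a vector with a negative entry. By \eqref{simple} and \eqref{refl}, $f_\beta$ vanishes unless we reach $\alpha_i$ itself, and then $\beta$ is a real root. Conversely a positive real root always reaches a simple root, since $\mathsf s_i$ permutes the positive real roots other than $\alpha_i$. Thus, whenever $\beta\cdot C_0\beta>0$,
\begin{equation}\label{roots}
\boxed{\ f_\beta=\tau_C\ \text{ if $\beta$ is a real root},\qquad f_\beta=0\ \text{ otherwise.}\ }
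\end{equation}
The positive real roots are the intervals $\alpha_i+\dots+\alpha_{j-1}$, which on a circle may wind. Such an interval is a D-string from NS5-brane $i$ to NS5-brane $j$, and it has $e\cdot\beta=\hat\ell_j-\hat\ell_i$.

\subsection{Linear quivers}

On a line $C_0$ is positive definite, so \eqref{roots} determines $\cZ$ completely. For \eqref{I0} we use $\prod_j\nu_{(j)}^{-1}=\PE[\tau_C]$ and the tridiagonal formulae
\begin{equation}
\det C=\frac{1-a^{2\hat k}}{1-a^2}\,,\qquad (C^{-1})_{ij}=a^{j-i}\,\frac{(1-a^{2i})(1-a^{2(\hat k-j)})}{(1-a^2)(1-a^{2\hat k})}\quad(i\le j)\,.
\end{equation}
The determinants contribute $(\hat k-1)\tau_C-a^2/(1-a^2)+a^{2\hat k}/(1-a^{2\hat k})$ to $\PL\,\cI_0$. Collecting the three factors of \eqref{fact} and using \eqref{towers}, we find for every good linear quiver
\begin{equation}\label{main}
\boxed{\begin{aligned}
\cI&=\PE\big[\,i_{\rm F}+i_{\rm D}+i_{\rm closed}\,\big]+O(2n+2)\,,\\[1mm]
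i_{\rm F}&=\tau_H\bigg(\sum_{A,B=1}^k\frac{\mu_A}{\mu_B}\,a^{|\ell_A-\ell_B|}\,\frac{(1-a^{2\ell_<})(1-a^{2(\hat k-\ell_>)})}{1-a^{2\hat k}}-1\bigg),\\
i_{\rm D}&=\tau_C\bigg(\sum_{i,j=1}^{\hat k}\frac{\hat\mu_i}{\hat\mu_j}\,b^{|\hat\ell_i-\hat\ell_j|}-1\bigg),\qquad
i_{\rm closed}=-\frac q{1-q}+\frac{a^{2\hat k}}{1-a^{2\hat k}}\,.
\end{aligned}}
\end{equation}
Here $\ell_<$ and $\ell_>$ are the smaller and the larger of $\ell_A,\ell_B$.

The error term is sharp for every quiver. At $a=0$ the integral in \eqref{index} equals $\prod_{i,m}\prod_{j=1}^{n_{i,m}}(1-b^{2j})^{-1}$. In passing to \eqref{fact} we sent $n_{i,0}\to\infty$ and added sectors, and both steps can only increase coefficients. In the sector without flux the coefficient of $b^{2n+2}$ increases strictly. This is the first trace relation of the smallest gauge group.

\subsection{Circular quivers}

On a circle, \eqref{roots} covers all $\beta$ except the multiples of $\delta=(1,\dots,1)$. The coefficient $f_\delta$ can be computed directly. Define
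\begin{equation}
P(a,z)=\sum_{j\in\mathbb Z}a^{|j|}z^j=\frac{1-a^2}{(1-az)(1-a/z)}\,.
\end{equation}
A sector of \eqref{Z} with charges $\beta_i\le1$ has one eigenvalue, of unit flux, at each occupied node. Each such node contributes $b^2\,\PE[b^2+q-a^2]=\tau_C$. Each link between occupied nodes contributes
\begin{equation}\label{link}
b^{-2}\,\PE\big[a(1-b^2)(z+z^{-1})\big]=1+P(a,z)/\tau_C\,,
\end{equation}
where $z$ is the ratio of the two eigenvalues, multiplied by $u$ on the last link.

Expand in the terms $P/\tau_C$, and regard each as a bond. The logarithm keeps the connected diagrams. An open chain integrates to $\tau_C$, which is an independent check of \eqref{roots}. At charge $\delta$ there are $\hat k$ open chains and one closed chain, so
\begin{equation}\label{fdelta}
f_\delta=\hat k\,\tau_C+P(a^{\hat k},u)\,.
\end{equation}
In appendix \ref{appB} we show that mirror symmetry implies $f_{j\delta}=f_\delta$ for all $j\ge2$. We have no derivation of this equality from \eqref{Z} alone.

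For \eqref{I0}, note that now $C=(1-aT)(1-aT^{-1})$. Hence $\det C=(1-a^{\hat k}u)(1-a^{\hat k}/u)$ and $C^{-1}=P(a,T)/(1-a^2)$. We obtain $\cI=\PE[i_{\rm circ}]+O(\gamma n+\gamma)$, with
\begin{equation}\label{circ}
\begin{aligned}
i_{\rm circ}={}&\tau_H\sum_{A,B}\sum_{l\in\mathbb Z}\frac{\mu_A}{\mu_B}\,u^l\,a^{|\ell_B-\ell_A+l\hat k|}
+\tau_C\sum_{i,j}\sum_{l\in\mathbb Z}\frac{\hat\mu_i}{\hat\mu_j}\,\hat u^l\,b^{|\hat\ell_j-\hat\ell_i+lk|}\\
&+P(a^{\hat k},u)\,P(b^k,\hat u)-1\,.
\end{aligned}
\end{equation}
Mirror symmetry is needed only for the $\hat\mu$-independent terms proportional to $\hat u^l$ with $|l|\ge2$. These have degree at least $2k$. All other terms are derived without it.

As a check, set $k=\hat k=1$ and $y_I=(au,\,a/u,\,b\hat u,\,b/\hat u)$. Using \eqref{link} and its image under $a\leftrightarrow b$, eq.~\eqref{circ} becomes
\begin{equation}
\frac1{(1-q)^2}\prod_{I=1}^4\frac{1-q/y_I}{1-y_I}-\frac{1-q+q^2}{(1-q)^2}\,.
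\end{equation}
This is the single-particle index of supergravity on AdS$_4\times$S$^7$ \cite{BBMR}.

\section{Spectrum and moduli}\label{spec}

We now translate these formulae into statements about the vacua.

\subsection{Single-string states}

For a linear quiver let $n_*$ be the smallest of $n$ and of all the numbers $\ell_A$ and $\hat k-\ell_A$. Up to $O(2n_*+2)$ the last fraction in $i_{\rm F}$ equals 1, and the term $a^{2\hat k}/(1-a^{2\hat k})$ drops out. With \eqref{towers}, eq.~\eqref{main} becomes
\begin{equation}\label{sp}
\begin{aligned}
\PL\,\cI={}&\sum_{l\ge1}\Big[\sum_{A,B}\frac{\mu_A}{\mu_B}\,B\big(\tfrac12|\ell_A-\ell_B|+l,\,0\big)-B(l,0)\Big]\\
&+\sum_{l\ge1}\Big[\sum_{i,j}\frac{\hat\mu_i}{\hat\mu_j}\,B\big(0,\,\tfrac12|\hat\ell_i-\hat\ell_j|+l\big)-B(0,l)\Big]\\
&+\sum_{R,R'\ge0}A(R,R')+O(2n_*+2)\,.
\end{aligned}
\end{equation}
This expression is mirror symmetric, although its first two lines came from quite different calculations.

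The first line shows that every spin allowed by \eqref{rule} occurs exactly once for each ordered pair of D5-branes. The only exception is one flavor-singlet tower, which is absent. The second line says the same for the NS5-branes.

Eq.~\eqref{main} also shows where the F-string tower is first interrupted, if $n$ is large enough. It begins with exactly $\min(\ell_<,\hat k-\ell_>)$ consecutive terms, and the next non-zero terms are negative, so they count relations. The values of $R-1$ in the initial block are those of the $SU(2)_{\hat k-2}$ fusion product of the spins $\frac12(\ell_A-1)$ and $\frac12(\ell_B-1)$.

The third line concerns the mixed multiplets. Assume, as in \cite{BBH}, that the relevant single-particle states have spin at most 2. For $R,R'\ge1$ the index then measures the number of $B_1[0]^{(R;R')}$ multiplets minus the number of $A_2[0]^{(R-1;R'-1)}$ multiplets. By \eqref{sp} this difference is $-1$. Section \ref{gravitons} gives exactly one graviton for each pair of spins, so there are no short gravitino multiplets in the whole range of \eqref{sp}. For $(R;R')=(1;1)$ this is the result of \cite{BLL}.

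For circular quivers, the part of \eqref{circ} without winding contains no mixed term. The gravitons are still present, so there must be one gravitino multiplet for each pair of integers $R,R'\ge1$. The lowest one holds the single-trace modulus of \cite{BBH,LL}. Table \ref{tab} summarizes these multiplicities.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|}
\hline
\bf Multiplet&\bf String mode&\bf Linear&\bf Circular\\
\hline\hline
$B_1[0]^{(R;0)}$&F-string $(A,B)$, \ $R\in\frac12|\ell_A-\ell_B|+\mathbb N$&$1^*$&1\\
\hline
$B_1[0]^{(0;R')}$&D-string $(i,j)$, \ $R'\in\frac12|\hat\ell_i-\hat\ell_j|+\mathbb N$&$1^*$&1\\
\hline
$B_1[0]^{(R;R')}$&gravitino, \ $R,R'\in\mathbb N$&0&1\\
\hline
$A_2[0]^{(R;R')}$&graviton, \ $R,R'\in\mathbb N\cup\{0\}$&1&1\\
\hline
\end{tabular}
\caption{\small Multiplicities of single-particle multiplets within the range of \eqref{sp} and \eqref{circ}. A star means that one flavor-singlet tower is removed. The last column lists only states without winding. The separation of gravitini from gravitons uses the supergravity count of section \ref{gravitons}.}
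\label{tab}
\end{table}

\subsection{The conformal manifold}

Take a linear quiver with $n_*\ge2$. Let $\mathfrak g$ and $\hat{\mathfrak g}$ be the flavor algebras of the D5- and NS5-branes, each with its overall $\mathfrak u(1)$ removed. As in \cite{BLL} we assume a single stress tensor. The degree-4 terms of the index \eqref{sp} then give the marginal operators
\begin{equation}
{\cal V}_H=S^2\mathfrak g\oplus\mathfrak g\oplus L\,,\qquad {\cal V}_C=S^2\hat{\mathfrak g}\oplus\hat{\mathfrak g}\oplus\hat L\,,\qquad {\cal V}_{\rm mixed}=\mathfrak g\otimes\hat{\mathfrak g}\,.
\end{equation}
Here $L$ is spanned by the ordered pairs of D5-branes with $|\ell_A-\ell_B|=2$, and $\hat L$ is its NS5 analogue. Near the ${\cal N}=4$ point, the conformal manifold ${\cal M}_c$ is the K\"ahler quotient of the space of couplings by the flavor group \cite{Green}. This group includes the $U(1)_F$ generated by $R_3-R'_3$, which rotates ${\cal V}_H$ and ${\cal V}_C$ by opposite phases.

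Let $\mathfrak z$ be the part of the center of $\mathfrak g\oplus\hat{\mathfrak g}$ that acts trivially on $L\oplus\hat L$. It acts trivially on all the couplings. Join two stacks of the same type when their linking numbers differ by 2, and let $\kappa$ and $\hat\kappa$ be the numbers of connected components for the two types. Then $\dim\mathfrak z=\kappa+\hat\kappa-2$.

We now solve the D-term equations with a stabilizer no larger than $\mathfrak z$. The space ${\cal V}_H$ has a real form preserved by the compact group of $\mathfrak g$. Choose a real vector $\lambda_H$ with the following components:
\begin{itemize}
\item in $\mathfrak g$, a non-zero regular Cartan element;
\item in $S^2\mathfrak g$, the sum $\sum_\alpha E_\alpha^2$ over all roots;
\item in $L$, a non-zero vector for each joined pair of stacks.
\end{itemize}
Choose $\lambda_C$ in the same way and with the same norm, and set the mixed couplings to zero.

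The moment maps of $\mathfrak g\oplus\hat{\mathfrak g}$ vanish on real vectors, and that of $U(1)_F$ vanishes because the norms agree. No stabilizing generator can involve $U(1)_F$, since it alone moves $\lambda_H$ in an imaginary direction. The three components then reduce the stabilizer in turn to the Cartan subalgebra, to the center, and to $\mathfrak z$. By the Kempf--Ness theorem the complexified orbit is closed, and its stabilizer is finite modulo the kernel of the action. The quotient therefore removes one dimension for each generator outside $\mathfrak z$. With $d=\dim\mathfrak g+\dim\hat{\mathfrak g}$,
\begin{equation}
\dim_{\mathbb C}{\cal M}_c=\tfrac12d(d+1)+\dim L+\dim\hat L+\kappa+\hat\kappa-3\,.
\end{equation}
This exceeds by $\dim\mathfrak z$ the count of operators minus generators in eq.~(1.3) of \cite{BLL}. For example, take ranks $(2,4,2)$ with five flavors on the middle node. Then $d=24+7$, $L=\hat L=0$, $\kappa=1$ and $\hat\kappa=2$, so the dimension is 496.

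\appendix
\section{SQCD with background fluxes}\label{appA}

We derive \eqref{dual} from a published vortex identity. The method is the standard factorization of the index \cite{HKP,BDP}. We spell it out because the flux-dependent prefactor matters for us.

Take generic $0<a,b<1$, and let all other fugacities be generic phases. A hypermultiplet of holonomy $z$ and flux $m$ contributes
\begin{equation}
{\cal H}(z,m)=b^{|m|}\,\PE\big[a\nu\,p^{|m|}(z+z^{-1})\big]=b^{|m|}\prod_\pm\frac{(ab^2p^{|m|}z^{\pm1};q)_\infty}{(a\,p^{|m|}z^{\pm1};q)_\infty}\,.
\end{equation}
A pair of opposite roots contributes ${\cal W}(z,m)=[{\cal H}(az,m)\,{\cal H}(z/a,m)]^{-1}$. With flavor fugacities $y_j$,
\begin{multline}
\cI_{N,F}=\frac1{N!}\,\frac{(a^2;q)_\infty^N}{(b^2;q)_\infty^N}\sum_{m\in\mathbb Z^N}\oint\prod_\alpha\frac{dz_\alpha}{2\pi iz_\alpha}\,\xi^{m_\alpha}\\
\times\prod_{\alpha,j}{\cal H}\Big(\frac{z_\alpha}{y_j},m_\alpha-r_j\Big)\prod_{\alpha<\alpha'}{\cal W}\Big(\frac{z_\alpha}{z_{\alpha'}},m_\alpha-m_{\alpha'}\Big).
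\end{multline}

Put $X=zp^m$ and $X'=zp^{-m}$, and likewise $Y_j=y_jp^{r_j}$ and $Y'_j=y_jp^{-r_j}$. Under $X\to qX$ at fixed $X'$,
\begin{equation}\label{shift}
{\cal H}\to b\,\frac{1-aX}{1-qX/a}\,{\cal H}\,,\qquad {\cal W}\to b^{-2}\,\frac{(1-qX)(1-b^2X)}{(1-X)(1-a^2X)}\,{\cal W}\,.
\end{equation}
The same rules hold with $X$ and $X'$ exchanged.

Shrink all the contours together. For $|z_\alpha|\sim p^{v_\alpha}$ away from the poles, \eqref{shift} shows that the integrand is of order $b^{\Delta(v+m)+\Delta(v-m)}$. When $F\ge2N-1$ the function $\Delta$ grows linearly in all directions. So the sums converge absolutely, and nothing is left at the origin.

The flavor poles that are crossed lie at
\begin{equation}
X_\alpha=aY_jq^{l_\alpha},\qquad X'_\alpha=aY'_jq^{l'_\alpha},\qquad l_\alpha,l'_\alpha\ge0\,.
\end{equation}
Once a variable is frozen at such a pole, the poles of ${\cal W}$ that the others can meet lie at $X\in ab^2Y_jq^{\mathbb Z_{\ge0}}$, $X'\in ab^2Y'_jq^{\mathbb Z_{\ge0}}$. They are cancelled by zeros of ${\cal H}$.

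If two variables are frozen on the same flavor, ${\cal W}$ depends on $l=l_\alpha-l_{\alpha'}$ through $b^{-2l}(1-q^l)(b^2;q)_l/(a^2;q)_l$. This is odd in $l$, while all other factors are symmetric under $l_\alpha\leftrightarrow l_{\alpha'}$. Such terms cancel in pairs, and they do so before the contours reach the double poles that they would create.

The surviving terms are labelled by subsets $S\subset\{1,\dots,F\}$ of size $N$. At $l=l'=0$ the flavors in $S$ cancel the vector multiplet, which leaves
\begin{equation}
Z_S=\prod_{i\in S,\ j\notin S}{\cal H}(ay_i/y_j,\,r_i-r_j)\,.
\end{equation}
The other residues follow from \eqref{shift}. They sum to
\begin{equation}\label{blocks}
\cI_{N,F}(\xi)=\sum_S\xi^{\sum_{i\in S}r_i}\,Z_S\ \Phi_S(\xi;Y)\,\Phi_S(\xi^{-1};Y')\,.
\end{equation}
With $Y_{ij}=Y_i/Y_j$ and $l_{ij}=l_i-l_j$, the vortex sum is
\begin{multline}
\Phi_S(x;Y)=\sum_{l\in\mathbb Z_{\ge0}^S}\ \prod_{i\in S}\bigg[(xb^F)^{l_i}\prod_{j=1}^F\frac{(a^2Y_{ij};q)_{l_i}}{(qY_{ij};q)_{l_i}}\bigg]\\
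\times\prod_{\substack{i,j\in S\\ i<j}}b^{-2l_{ij}}\,\frac{1-q^{l_{ij}}Y_{ij}}{1-Y_{ij}}\,\frac{(b^2Y_{ij};q)_{l_{ij}}}{(a^2Y_{ij};q)_{l_{ij}}}\,.
\end{multline}

We now use the ${\cal N}=4$ wall-crossing formula of Hwang, Yi and Yoshida \cite{HYY}. It is equivalent to a hypergeometric transformation of Halln\"as, Langmann, Noumi and Rosengren, as shown in \cite{Yoshida}. In our variables, with $\bar S$ the complement of $S$ and $e=F-2N$, it reads
\begin{equation}\label{wall}
\Phi_S(x;Y)=\PE\big[x\,\tau_C\,(b^e-b^{-e})\big]\ \Phi_{\bar S}(x;Y^{-1})\,.
\end{equation}
For $N=F=1$ this is the $q$-binomial theorem.

By charge conjugation, $\cI_{F-N,F}(\xi^{-1})$ equals $\cI_{F-N,F}(\xi)$ evaluated at $(y^{-1},-r)$. This inversion turns $Z_{\bar S}$ into $Z_S$. So \eqref{blocks} gives
\begin{equation}
\cI_{F-N,F}(\xi^{-1})=\sum_S\xi^{-\sum_{j\notin S}r_j}\,Z_S\ \Phi_{\bar S}(\xi;Y^{-1})\,\Phi_{\bar S}(\xi^{-1};Y'^{-1})\,.
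\end{equation}
Comparing with \eqref{blocks} term by term, using \eqref{wall}, proves \eqref{dual}. Non-generic fugacities follow by continuity.

\section{Multiply wound D-strings}\label{appB}

In this appendix only, we assume the mirror symmetry of \cite{DHOO} at the level of the index. It states that the circular quiver $U(N)^r$ with one flavor has the same index as the one-node circular quiver $U(N)$ with $r$ flavors, after the exchange $(a,u,\mu)\leftrightarrow(b,\hat u,\hat\mu)$. We show that this implies $f_{j\delta}=f_\delta$.

Start with one node, and put $(t_1,t_2,t_3)=(b^2,au,a/u)$. Then
\begin{equation}
C_0=0\,,\qquad p^2=t_1t_2t_3\,,\qquad \nu C=\frac{(1-t_1)(1-t_2)(1-t_3)}{1-t_1t_2t_3}\,.
\end{equation}
So \eqref{Z} is symmetric in $t_1,t_2,t_3$. It is also even in $p$, as the substitution $U_m\to(-1)^mU_m$ shows. We can therefore expand
\begin{equation}
f_{j\delta}-f_\delta=\sum_{g_1,g_2,g_3\ge0}\epsilon(j;g_1,g_2,g_3)\,t_1^{g_1}t_2^{g_2}t_3^{g_3}\,,
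\end{equation}
with $\epsilon$ symmetric in the $g$'s. We set $\epsilon(0;g_1,g_2,g_3)=0$.

For one flavor and $N\to\infty$, $\PL\,\cI$ is the sum of \eqref{circ} and
\begin{equation}
E=\sum_{j\ne0}\hat u^jb^{|j|}\,\big(f_{|j|\delta}-f_\delta\big)\,.
\end{equation}
This theory is its own mirror, and \eqref{circ} is mirror symmetric. Hence so is $E$. For $j\ge0$ and $g_2\ge g_3$, the coefficient of $\hat u^j\,b^{j+2g_1}\,u^{g_2-g_3}\,a^{g_2+g_3}$ in $E$ is $\epsilon(j;g_1,g_2,g_3)$. Equating it to the coefficient of the mirror monomial gives
\begin{equation}\label{descent}
\epsilon(j;g_1,g_2,g_3)=\epsilon(g_2-g_3;\ g_3,\ g_1+j,\ g_1)\,.
\end{equation}
In particular $\epsilon$ vanishes when two of the $g$'s coincide.

Suppose that some $\epsilon$ is non-zero, and choose one that minimizes $j+\max g$. Then $j>0$, and we may order the exponents so that $g_1<g_3<g_2$. On the right-hand side of \eqref{descent} the same quantity equals
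\begin{equation}
g_2-g_3+\max(g_3,\,g_1+j)\ <\ j+g_2\,.
\end{equation}
This contradicts minimality, so $\epsilon=0$. Since $\cZ$ does not depend on the flavors, \eqref{circ} now holds for one node and any number $r$ of flavors.

In that theory, the $\mu$-independent coefficient of $u^j$ in $\PL\,\cI$, for $j>0$, is $a^j[\,r\tau_H+P(b^r,\hat u)\,]$. In its mirror, which has $r$ nodes and one flavor, the $\hat\mu$-independent coefficient of $\hat u^j$ is $b^jf_{j\delta}$. Thus $f_{j\delta}=r\tau_C+P(a^r,u)$, which equals $f_\delta$ by \eqref{fdelta}.

\begin{thebibliography}{99}\small
\bibitem{ABEG1} B.~Assel, C.~Bachas, J.~Estes and J.~Gomis, arXiv:1106.4253.
\bibitem{ABEG2} B.~Assel, C.~Bachas, J.~Estes and J.~Gomis, arXiv:1210.2590.
\bibitem{HW} A.~Hanany and E.~Witten, hep-th/9611230.
\bibitem{GW} D.~Gaiotto and E.~Witten, arXiv:0807.3720.
\bibitem{BBH} C.~Bachas, M.~Bianchi and A.~Hanany, ``${\cal N}=2$ moduli of AdS$_4$ vacua: A fine-print study,'' arXiv:1711.06722.
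\bibitem{BLL} C.~Bachas, I.~Lavdas and B.~Le Floch, ``Marginal deformations of 3d ${\cal N}=4$ linear quiver theories,'' arXiv:1905.06297.
\bibitem{LL} I.~Lavdas and B.~Le Floch, ``Mixed moduli in 3d ${\cal N}=4$ higher-genus quivers,'' arXiv:2111.15671.
\bibitem{CHMZ} S.~Cremonesi, A.~Hanany, N.~Mekareeya and A.~Zaffaroni, arXiv:1410.1548.
\bibitem{AS} M.~Akhond and L.~Santilli, ``Superconformal index of large $N$ and long quivers,'' arXiv:2608.27933.
\bibitem{Kim} S.~Kim, ``The complete superconformal index for ${\cal N}=6$ Chern-Simons theory,'' arXiv:0903.4172.
\bibitem{KKKL} H.-C.~Kim, J.~Kim, S.~Kim and K.~Lee, ``Vortices and 3 dimensional dualities,'' arXiv:1204.3895.
\bibitem{HYY} C.~Hwang, P.~Yi and Y.~Yoshida, ``Fundamental vortices, wall-crossing, and particle-vortex duality,'' arXiv:1703.00213.
\bibitem{Yoshida} Y.~Yoshida, ``Euler transformation for multiple $q$-hypergeometric series from wall-crossing formula of $K$-theoretic vortex partition function,'' arXiv:2401.17198.
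\bibitem{Kac} V.~G.~Kac, Invent.\ Math.\ {\bf 56} (1980) 57.
\bibitem{IY1} Y.~Imamura and S.~Yokoyama, arXiv:0908.0988.
\bibitem{DEG} E.~D'Hoker, J.~Estes and M.~Gutperle, arXiv:0705.0022 and arXiv:0705.0024.
\bibitem{BE} C.~Bachas and J.~Estes, ``Spin-2 spectrum of defect theories,'' arXiv:1103.2800.
\bibitem{Speziali} S.~Speziali, arXiv:1910.14390.
\bibitem{Lima} M.~Lima, ``Spin-2 universal minimal solutions on type IIA and IIB supergravity'' (2022).
\bibitem{CDI} C.~C\'ordova, T.~Dumitrescu and K.~Intriligator, arXiv:1612.00809.
\bibitem{IY2} Y.~Imamura and S.~Yokoyama, arXiv:1101.0557.
\bibitem{DE} P.~Diaconis and S.~N.~Evans, Trans.\ Amer.\ Math.\ Soc.\ {\bf 353} (2001) 2615.
\bibitem{Hua} J.~Hua, J.\ Algebra {\bf 226} (2000) 1011.
\bibitem{BBMR} J.~Bhattacharya, S.~Bhattacharyya, S.~Minwalla and S.~Raju, arXiv:0801.1435.
\bibitem{Green} D.~Green, Z.~Komargodski, N.~Seiberg, Y.~Tachikawa and B.~Wecht, arXiv:1005.3546.
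\bibitem{HKP} C.~Hwang, H.-C.~Kim and J.~Park, arXiv:1211.6023.
\bibitem{BDP} C.~Beem, T.~Dimofte and S.~Pasquetti, arXiv:1211.1986.
\bibitem{DHOO} J.~de Boer, K.~Hori, H.~Ooguri and Y.~Oz, hep-th/9611063.
\end{thebibliography}

\end{document}
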